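\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}_n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cond}[prop]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the asymptotic normality of Maximum Likelihood and Cross Validation for Gaussian processes on a perturbed grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
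\maketitle

\begin{abstract}
A stationary Gaussian process is observed on a randomly perturbed grid of growing size. Bachoc proved that the Maximum Likelihood and Cross Validation estimators of its covariance parameters are consistent and asymptotically normal, with deterministic limiting covariance matrices. A short and self-contained proof of the whole result is given, under the same assumptions. All the matrices involved are shown to lie in one Banach algebra, on which the normalized trace converges by the strong law of large numbers. The two estimators are then treated by a single argument. One inequality between expected criteria yields consistency, the expression of the limiting Hessian, and its positivity.
\end{abstract}

\section{Introduction}\label{sec:intro}

Kriging predicts a spatial quantity, or the output of a computer code, by conditioning a Gaussian process on a finite set of observations \cite{Stein}. The covariance function of the process usually has to be estimated within a parametric family. Two standard methods for this are Maximum Likelihood (ML) and Leave-One-Out Cross Validation (CV). Their accuracy depends on where the observations are made, and asymptotic covariance matrices are the natural way to measure this dependence.

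Under increasing-domain asymptotics, the normality of the ML estimator goes back to Mardia and Marshall \cite{MM}. Bachoc \cite{B14} considered a regular grid whose points are independently displaced, with an amplitude $\epsilon$. The main result of that paper, stated as its Propositions 3.1 to 3.7, is that both ML and CV are consistent and asymptotically normal. The limiting covariance matrices are deterministic functions of $\epsilon$, and the matrices to be inverted are nonsingular under an explicit identifiability condition.

The proof in \cite{B14} is long. The limits of the random traces come from a block-diagonal approximation at two scales and a Cauchy sequence argument. Consistency, normality and nonsingularity are then established separately for each estimator. For CV, this involves a nine-term formula for the second derivative of the criterion and two minimizations over diagonal rescalings. The later exposition \cite{B20} covers ML and refers to \cite{B14} for several steps. In \cite{BBFK}, both estimators are studied for transformed Gaussian processes. Both works state normality with matrices that depend on the sample size, so that the existence of the limits is not addressed there. We know of no other proof of the full statement.

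In this paper, we give a shorter one. It rests on three observations.

First, the covariance matrices are limits, in operator norm and uniformly in the sample size, of band matrices whose rows depend on finitely many displacements. Such limits form a Banach algebra. The Neumann series keeps the inverses in this algebra, so the convergence of traces only has to be checked for band matrices. Moreover, the limiting trace is a bounded linear functional, so it commutes with differentiation in the parameter.

Second, a correlation matrix can be recovered from its Leave-One-Out weights by a matrix inversion. This shows in a few lines that the expected CV criterion exceeds its minimum by at least a multiple of the squared distance between the correlation matrices.

Third, this inequality and its ML counterpart contain all that is needed about the two criteria. The Hessian at the true parameter is obtained by differentiating the first-order condition for a minimum, and its positivity by letting the parameter tend to the true one. No second derivative of the CV criterion is expanded, and no third derivative of either criterion appears.

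The tools themselves have a history. Passing from a dense algebra of simple matrices to its norm closure is a standard route to Szeg\H{o}-type theorems \cite{Arveson,RS}, and our limiting trace is the trace per unit volume of the theory of random operators \cite{PF,LS}. The lower bound on eigenvalues is proved by Ingham's method \cite{Ingham}, in the multivariate form of \cite[ch.~8]{KL}; this method was applied to kernel matrices in \cite{WI}. Differentiating a first-order condition is the usual derivation of the Bartlett identities, and the statistical argument is that of $M$-estimation \cite[ch.~5]{vdV}. From \cite{B14} we retain the idea of comparing expected criteria with a Frobenius distance, the proof of this comparison for ML, the orthogonal decomposition of the Leave-One-Out error, and the diagonalization of quadratic forms. Everything is proved below, apart from textbook facts such as Plancherel's formula and Slutsky's lemma.

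Section \ref{sec:context} describes the sampling and the estimators, and Section \ref{sec:results} states the results. They are proved in Appendix \ref{app:proofs}, from three lemmas that are stated and proved in Appendix \ref{app:technical}.

\section{Context}\label{sec:context}

\subsection{Covariance model, spatial sampling and notation}

Let $\Theta=[\theta_{\inf},\theta_{\sup}]^p$, and let $\{K_\theta,\theta\in\Theta\}$ be a family of stationary covariance functions on $\RR^d$. The process $Y$ is centered and Gaussian, with covariance function $K_{\theta_0}$ for some interior point $\theta_0$ of $\Theta$. Fourier transforms are normalized by $\hat g(f)=(2\pi)^{-d}\int g(t)e^{-\ii f\cdot t}\,dt$. The following assumption is Condition 2.1 of \cite{B14}.

\begin{cond}\label{cond:K}
\leavevmode
\begin{itemize}
\item[(i)] The function $\theta\mapsto K_\theta(t)$ is three times differentiable. There is a constant $C_0$ such that $K_\theta(t)$ and its partial derivatives in $\theta$, up to order three, are bounded in absolute value by $C_0/(1+|t|^{d+1})$, for all $\theta$ and $t$.
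\item[(ii)] The function $(\theta,f)\mapsto\hat K_\theta(f)$ is continuous and positive on $\Theta\times\RR^d$, and $K_\theta(t)=\int\hat K_\theta(f)e^{\ii f\cdot t}\,df$.
\end{itemize}
\end{cond}

Let $v_1,v_2,\dots$ be a sequence of lattice points such that $\Lambda_n=\{v_1,\dots,v_n\}$ equals $\{1,\dots,N\}^d$ whenever $n=N^d$. Let $X=(X_v)_{v\in\ZZ^d}$ be i.i.d.\ and independent of $Y$, with a distribution whose (closed) support $S$ is contained in $[-1,1]^d$. In \cite{B14} this distribution is also symmetric and has a density, which we shall not need. For a fixed $\epsilon\in[0,\frac12)$, the observation points and the observations are
\[
s_v=v+\epsilon X_v,\qquad y=(Y(s_v))_{v\in\Lambda_n}.
\]
We set $R_\theta=(K_\theta(s_v-s_w))_{v,w\in\Lambda_n}$, which is invertible by Lemma \ref{lem:cov}. We write $\partial_i$ for $\partial/\partial\theta_i$ and $\partial_{ij}$ for $\partial_i\partial_j$. An omitted subscript $\theta$ means evaluation at $\theta_0$. Thus $y$ has distribution $\cN(0,R)$ given $X$.

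For an $n\times n$ matrix $M$, we denote by $\|M\|$ its operator norm and by $\diag M$ the diagonal matrix with the same diagonal. We also set
\[
\tr M=\tfrac1n\Tr M,\qquad |M|_n^2=\tr(MM^t).
\]
Recall that $|\tr M|\le\|M\|$, that $|MM'|_n$ and $|M'M|_n$ are at most $\|M\|\,|M'|_n$, and that $\diag$ is a contraction for both norms.

\subsection{ML and CV estimators}

The estimator $\hat\theta_{ML}$ is any measurable minimizer over $\Theta$ of
\[
L_\theta=\tfrac1n\log\det R_\theta+\tfrac1n\,y^tR_\theta^{-1}y .
\]
For CV, put
\[
D_\theta=\diag(R_\theta^{-1}),\qquad W_\theta=D_\theta^{-1}R_\theta^{-1}.
\]
The form of the Gaussian density shows that $(W_\theta y)_v$ is the difference between $y_v$ and its conditional mean, under $K_\theta$, given the other observations \cite{Dubrule}. The estimator $\hat\theta_{CV}$ is any measurable minimizer over $\Theta$ of the mean square of these errors,
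\[
CV_\theta=\tfrac1n\,|W_\theta y|^2 .
\]

\section{Consistency and asymptotic normality}\label{sec:results}

The lags that the sampling can produce form the set
\[
\cD=\{0\}\cup\bigcup_{u\in\ZZ^d\setminus\{0\}}\big(u+\epsilon(S-S)\big),
\]
which is $\ZZ^d$ when $\epsilon=0$. We use a global and a local identifiability condition.
\begin{itemize}
\item[(I1)] If $K_\theta=K_{\theta_0}$ on $\cD$, then $\theta=\theta_0$.
\item[(I2)] If $\lambda\in\RR^p$ and $\sum_k\lambda_k\partial_kK_{\theta_0}=0$ on $\cD$, then $\lambda=0$.
\end{itemize}
For $\epsilon=0$, these are the conditions of \cite{B14}. For $\epsilon>0$, that paper assumes the same implications with equality required only at $0$ and almost everywhere on $\cD\setminus\{0\}$; equality at $0$ is automatic for correlation functions. Its assumptions therefore imply (I1) and (I2).

Proposition \ref{prop:ML} deals with ML. It contains Propositions 3.1 to 3.3 of \cite{B14}.

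\begin{prop}\label{prop:ML}
Under Condition \ref{cond:K}, the following hold.
\begin{itemize}
\item[(a)] If (I1) holds, then $\hat\theta_{ML}\to\theta_0$ in probability.
\item[(b)] There is a deterministic matrix $\Sigma_{ML}$ such that, almost surely,
\[
\tfrac12\tr\big(R^{-1}\,\partial_iR\,R^{-1}\,\partial_jR\big)\to(\Sigma_{ML})_{ij}.
\]
If $\hat\theta_{ML}$ is consistent and $\Sigma_{ML}$ is positive definite, then $\sqrt n(\hat\theta_{ML}-\theta_0)$ converges in distribution to $\cN(0,\Sigma_{ML}^{-1})$.
\item[(c)] If (I2) holds, then $\Sigma_{ML}$ is positive definite.
\end{itemize}
\end{prop}

Proposition \ref{prop:moments}, which is Proposition 3.5 of \cite{B14}, introduces the two matrices that govern CV. Set $F_{i,\theta}=R_\theta^{-1}\,\partial_iR_\theta\,R_\theta^{-1}$ and $G_{i,\theta}=\diag F_{i,\theta}$, and define
\begin{align*}
M^i_\theta&=R_\theta^{-1}D_\theta^{-2}\big(G_{i,\theta}D_\theta^{-1}-R_\theta^{-1}\,\partial_iR_\theta\big)R_\theta^{-1},\\
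M_{CV,1}^{ij}&=2\big(M^i+(M^i)^t\big)R\big(M^j+(M^j)^t\big)R,\\
M_{CV,2}^{ij}&=-8D^{-3}G_iF_j+2D^{-2}F_i\,\partial_jR\,R^{-1}+6D^{-4}G_iG_jR^{-1}.
\end{align*}

\begin{prop}\label{prop:moments}
Under Condition \ref{cond:K}, we have $\partial_iCV_\theta=\frac2n\,y^tM^i_\theta y$ and
\[
\cov\big(\sqrt n\,\partial_iCV_{\theta_0},\sqrt n\,\partial_jCV_{\theta_0}\mid X\big)=\tr M_{CV,1}^{ij},\qquad
\EE\big(\partial_{ij}CV_{\theta_0}\mid X\big)=\tr M_{CV,2}^{ij}.
\]
These two traces converge almost surely to the entries of deterministic matrices $\Sigma_{CV,1}$ and $\Sigma_{CV,2}$.
\end{prop}

The CV criterion is unchanged when $K_\theta$ is multiplied by a constant. For this reason, parts (a) and (c) of the next proposition concern correlation functions. It contains Propositions 3.4, 3.6 and 3.7 of \cite{B14}.

\begin{prop}\label{prop:CV}
Under Condition \ref{cond:K}, the following hold.
\begin{itemize}
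\item[(a)] If $K_\theta(0)=1$ for all $\theta$ and (I1) holds, then $\hat\theta_{CV}\to\theta_0$ in probability.
\item[(b)] If $\hat\theta_{CV}$ is consistent and $\Sigma_{CV,2}$ is positive definite, then $\sqrt n(\hat\theta_{CV}-\theta_0)$ converges in distribution to $\cN(0,\Sigma_{CV,2}^{-1}\Sigma_{CV,1}\Sigma_{CV,2}^{-1})$.
\item[(c)] If $K_\theta(0)=1$ for all $\theta$ and (I2) holds, then $\Sigma_{CV,2}$ is positive definite.
\end{itemize}
\end{prop}

The three limiting matrices can be computed along $n=N^d$, so they do not depend on the ordering of the $v_i$. Once the model, $\theta_0$ and the distribution of the displacements are fixed, they are functions of $\epsilon$ alone. Remark \ref{rem:eff} shows that, under the assumptions of Proposition \ref{prop:CV}(c), the limiting covariance matrix of CV is at least that of ML, and in particular is positive definite.

\section{Conclusion}

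We have recovered the consistency and asymptotic normality results of \cite{B14} by one argument for both estimators. The form of the criterion matters only in Lemma \ref{lem:sep} and in the computation of a first derivative. The third derivatives in Condition \ref{cond:K} serve only to make $\theta\mapsto K_\theta$ twice continuously differentiable in a weighted supremum norm. The dependence of the limiting matrices on $\epsilon$ and the prediction error, which are studied in Sections 4 and 5 of \cite{B14}, are separate questions and have not been considered here.

\appendix

\section{Proofs for Section \ref{sec:results}}\label{app:proofs}

We regard each matrix as a \emph{family} $M=(M_n(x))$ of real $\Lambda_n\times\Lambda_n$ matrices, indexed by $n\ge1$ and measurable in the configuration $x\in S^{\ZZ^d}$. In probabilistic statements, $x=X$. The families for which
\[
\|M\|_\infty=\sup_{n,x}\|M_n(x)\|
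\]
is finite form a Banach algebra.

Let $U_r=\{-r,\dots,r\}^d$, and say that $v$ is \emph{$r$-interior} if $v+U_r\subset\Lambda_n$. A bounded family is \emph{local}, with range $r$, if its $(v,w)$ entry vanishes for $w-v\notin U_r$ and if
\[
M_n(x)_{v,v+u}=h_u\big((x_{v+w})_{w\in U_r}\big)\qquad\text{for all $u\in U_r$ and all $r$-interior $v$},
\]
with functions $h_u$ that depend on neither $n$ nor $v$. Let $\cA$ be the closure of the set of local families for $\|\cdot\|_\infty$. A map from $\Theta$ to a Banach space is called \emph{regular} if it is continuous on $\Theta$ and $C^2$ in its interior.

Finally, let $\cE$ be the Banach space of continuous functions $g:\RR^d\to\RR$ with $\|g\|_\cE=\sup_t(1+|t|^{d+1})|g(t)|<\infty$. For $g\in\cE$, let $T(g)$ be the family $(g(s_v-s_w))_{v,w\in\Lambda_n}$, so that $R_\theta=T(K_\theta)$.

The lemmas of Section \ref{sub:statements} provide a bounded linear functional $\tau=\lim\tr$ on $\cA$, and constants $0<a\le b$ such that $aI\le R_\theta\le bI$.

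\subsection{The expected criteria}

Both criteria have the form
\[
Q_n(\theta)=\tr B_\theta+\tfrac1n\,y^tA_\theta y,\qquad
(A_\theta,B_\theta)=
\begin{cases}
(R_\theta^{-1},\ \log R_\theta)&\text{for ML},\\
(W_\theta^tW_\theta,\ 0)&\text{for CV},
\end{cases}
\]
with $A_\theta$ symmetric. We write $\hat\theta$ for the corresponding estimator. The diagonal entries of $D_\theta$ lie in $[1/b,1/a]$, so Lemmas \ref{lem:algebra} and \ref{lem:cov} show that $A_\theta$ and $B_\theta$ are regular maps into $\cA$. Let
\[
m_n(\theta,\eta)=\tr(B_\theta+A_\theta R_\eta),\qquad Q(\theta)=\tau(B_\theta+A_\theta R).
\]
The first quantity is the mean of $Q_n(\theta)$ given $X$ when the true parameter is $\eta$. The second is the almost sure limit of $m_n(\theta,\theta_0)$. It is a regular function of $\theta$, and its derivatives are obtained by differentiating inside $\tau$.

\begin{lem}\label{lem:sep}
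For both criteria, $m_n(\theta,\eta)\ge m_n(\eta,\eta)$. For ML, and for CV if $K_\theta(0)=1$ for all $\theta$, there is $c>0$ such that, for all $n$, $x$, $\theta$ and $\eta$,
\begin{equation}\label{eq:sep}
m_n(\theta,\eta)-m_n(\eta,\eta)\ge c\,|R_\theta-R_\eta|_n^2 .
\end{equation}
\end{lem}

\begin{proof}
For ML, the eigenvalues $\mu_k$ of $C=R_\theta^{-1/2}R_\eta R_\theta^{-1/2}$ lie in $[a/b,b/a]$. Taylor's formula at $\mu=1$ gives
\[
m_n(\theta,\eta)-m_n(\eta,\eta)=\frac1n\sum_k(\mu_k-1-\log\mu_k)\ge\frac{a^2}{2b^2}\,|C-I|_n^2 .
\]
Since $R_\eta-R_\theta=R_\theta^{1/2}(C-I)R_\theta^{1/2}$, we have $|R_\theta-R_\eta|_n\le b\,|C-I|_n$, and \eqref{eq:sep} follows.

For CV, the matrix $\Delta=W_\theta-W_\eta$ has zero diagonal, while $R_\eta W_\eta^t=D_\eta^{-1}$ is diagonal. Hence the cross terms vanish when $m_n(\theta,\eta)=\tr(W_\theta R_\eta W_\theta^t)$ is expanded, and
\[
m_n(\theta,\eta)-m_n(\eta,\eta)=\tr(\Delta R_\eta\Delta^t)\ge a\,|\Delta|_n^2 .
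\]
Now consider
\[
J=R_\theta D_\theta-R_\eta D_\eta=W_\theta^{-1}-W_\eta^{-1}=-W_\theta^{-1}\Delta W_\eta^{-1},
\]
which satisfies $|J|_n\le(b/a)^2|\Delta|_n$. If $R_\theta$ and $R_\eta$ have unit diagonals, then $\diag J=D_\theta-D_\eta$, and so
\[
R_\theta-R_\eta=(J-R_\eta\diag J)\,D_\theta^{-1}.
\]
Thus $|R_\theta-R_\eta|_n\le b(1+b)|J|_n$, which proves \eqref{eq:sep}.
\end{proof}

\subsection{Consistency and positivity of the Hessian}\label{sub:cons}

Let $H=\nabla^2Q(\theta_0)$, and assume in the CV case that $K_\theta(0)=1$ for all $\theta$. Letting $n\to\infty$ in \eqref{eq:sep} with $\eta=\theta_0$ gives
\begin{equation}\label{eq:seplim}
Q(\theta)-Q(\theta_0)\ge c\,q(K_\theta-K_{\theta_0}),\qquad\text{where } q(g)=\tau\big(T(g)T(g)^t\big).
\end{equation}
By Lemma \ref{lem:cov}, $q$ is a continuous quadratic form on $\cE$, and $q(g)>0$ unless $g$ vanishes on $\cD$.

Under (I1), it follows that $\theta_0$ is the only minimizer of the continuous function $Q$ on the compact set $\Theta$. Lemma \ref{lem:quad}, applied to the compact set $\{(A_\theta,B_\theta),\theta\in\Theta\}$, gives
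\[
0\le Q(\hat\theta)-Q(\theta_0)\le2\sup_\Theta|Q_n-Q|\to0\quad\text{in probability}.
\]
Hence $\hat\theta$ is consistent. This proves part (a) of Propositions \ref{prop:ML} and \ref{prop:CV}.

Next, take $\theta=\theta_0+\delta\lambda$ in \eqref{eq:seplim}, divide by $\delta^2$, and let $\delta\to0$. Since $\nabla Q(\theta_0)=0$, we obtain
\[
\tfrac12\,\lambda^tH\lambda\ge c\,q\Big(\sum_k\lambda_k\partial_kK_{\theta_0}\Big).
\]
So $H$ is positive definite under (I2).

\subsection{Asymptotic normality}\label{sub:norm}

No assumption on $K_\theta(0)$ is made here. By Lemma \ref{lem:sep}, the function $m_n(\cdot,\eta)$ is minimal at $\eta$. Therefore
\begin{equation}\label{eq:first}
\tr(\partial_iB_\eta+\partial_iA_\eta\,R_\eta)=0\qquad\text{for every interior point $\eta$}.
\end{equation}
Differentiating this identity in $\eta_j$ at $\theta_0$ gives
\begin{equation}\label{eq:second}
\EE\big(\partial_{ij}Q_n(\theta_0)\mid X\big)=\tr(\partial_{ij}B+\partial_{ij}A\,R)=-\tr(\partial_iA\,\partial_jR),
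\end{equation}
and these quantities converge almost surely to $H_{ij}$.

In the notation of Lemma \ref{lem:quad}, \eqref{eq:first} says that $\sqrt n\,\partial_iQ_n(\theta_0)=Z_n(\partial_iA)$. By that lemma,
\begin{equation}\label{eq:score}
\cov\big(\sqrt n\,\partial_iQ_n(\theta_0),\sqrt n\,\partial_jQ_n(\theta_0)\mid X\big)=2\tr(\partial_iA\,R\,\partial_jA\,R).
\end{equation}
This converges almost surely to $\Gamma_{ij}=2\tau(\partial_iA\,R\,\partial_jA\,R)$. As $Z_n$ is linear, the same lemma and the Cram\'er--Wold device show that $\sqrt n\,\nabla Q_n(\theta_0)$ converges in distribution to $\cN(0,\Gamma)$.

Suppose now that $\hat\theta$ is consistent and that $H$ is positive definite. Let $\Theta_0$ be a closed ball centered at $\theta_0$ in the interior of $\Theta$. With probability tending to one, $\hat\theta\in\Theta_0$, and then
\[
0=\nabla Q_n(\hat\theta)=\nabla Q_n(\theta_0)+H_n(\hat\theta-\theta_0),\qquad
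H_n=\int_0^1\nabla^2Q_n\big(\theta_0+t(\hat\theta-\theta_0)\big)\,dt .
\]
Lemma \ref{lem:quad}, applied to the compact sets $\{(\partial_{ij}A_\theta,\partial_{ij}B_\theta),\theta\in\Theta_0\}$, shows that $\nabla^2Q_n\to\nabla^2Q$ uniformly on $\Theta_0$, in probability. Hence $H_n\to H$ in probability. By Slutsky's lemma,
\begin{equation}\label{eq:sandwich}
\sqrt n(\hat\theta-\theta_0)\to\cN(0,H^{-1}\Gamma H^{-1})\quad\text{in distribution}.
\end{equation}

\subsection{Identification of the matrices}

It remains to insert the first derivative of $A_\theta$ in \eqref{eq:second} and \eqref{eq:score}.

For ML, $\partial_iA=-R^{-1}\,\partial_iR\,R^{-1}$. So $\Sigma_{ML}$ exists, $H=2\Sigma_{ML}$ and $\Gamma=4\Sigma_{ML}$. Parts (b) and (c) of Proposition \ref{prop:ML} follow from \eqref{eq:sandwich} and Section \ref{sub:cons}.

For CV, we have $\partial_iW_\theta=D_\theta^{-2}G_{i,\theta}R_\theta^{-1}-D_\theta^{-1}F_{i,\theta}$. Hence $W_\theta^t\,\partial_iW_\theta=M^i_\theta$ and $\partial_iA_\theta=M_\theta^i+(M_\theta^i)^t$. This gives the formula for $\partial_iCV_\theta$, and shows that \eqref{eq:score} equals $\tr M_{CV,1}^{ij}$. Also, \eqref{eq:second} equals
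\[
-2\tr(M^i\,\partial_jR)=-2\tr(D^{-3}G_iF_j)+2\tr(D^{-2}F_i\,\partial_jR\,R^{-1}).
\]
This is $\tr M_{CV,2}^{ij}$, because $D^{-4}G_iG_jR^{-1}$ and $D^{-3}G_iF_j$ have the same diagonal. Proposition \ref{prop:moments} follows, with $\Sigma_{CV,1}=\Gamma$ and $\Sigma_{CV,2}=H$. Parts (b) and (c) of Proposition \ref{prop:CV} then follow from \eqref{eq:sandwich} and Section \ref{sub:cons}. \qed

\begin{rem}\label{rem:eff}
The usual Cram\'er--Rao argument compares the two estimators. By Lemma \ref{lem:quad} and \eqref{eq:second}, the conditional covariance of $\sqrt n\,\partial_iCV_{\theta_0}$ and $\sqrt n\,\partial_jL_{\theta_0}$ is $2\tr M_{CV,2}^{ij}$. The matrix
\[
\begin{pmatrix}\Sigma_{CV,1}&2\Sigma_{CV,2}\\2\Sigma_{CV,2}&4\Sigma_{ML}\end{pmatrix}
\]
is thus a limit of covariance matrices, and so is positive semidefinite. When $\Sigma_{ML}$ and $\Sigma_{CV,2}$ are positive definite, its Schur complement gives $\Sigma_{CV,2}^{-1}\Sigma_{CV,1}\Sigma_{CV,2}^{-1}\ge\Sigma_{ML}^{-1}$.
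\end{rem}

\section{Technical results}\label{app:technical}

\subsection{Statement of the technical results}\label{sub:statements}

Condition \ref{cond:K} is assumed throughout. The first lemma describes the algebra $\cA$.

\begin{lem}\label{lem:algebra}
\leavevmode
\begin{itemize}
\item[(a)] The set $\cA$ is a Banach algebra that contains $I$ and is stable under transposition and $\diag$.
\item[(b)] For $M\in\cA$, $\tr M$ converges almost surely to a constant $\tau(M)$. The map $\tau$ is linear, and $|\tau(M)|\le\|M\|_\infty$.
\item[(c)] Let $\theta\mapsto M_\theta\in\cA$ be regular, with $M_\theta$ symmetric and $\alpha I\le M_\theta\le\beta I$ for constants $0<\alpha\le\beta$. Then $M_\theta^{-1}$ and $\log M_\theta$ are regular maps into $\cA$.
\end{itemize}
\end{lem}

The second lemma places the covariance matrices in $\cA$.

\begin{lem}\label{lem:cov}
\leavevmode
\begin{itemize}
\item[(a)] The map $T$ is bounded and linear from $\cE$ to $\cA$. If $\tau(T(g)T(g)^t)=0$, then $g$ vanishes on $\cD$.
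\item[(b)] The maps $\theta\mapsto K_\theta\in\cE$ and $\theta\mapsto R_\theta\in\cA$ are regular.
\item[(c)] There are constants $0<a\le b$ such that $aI\le R_\theta\le bI$ for all $n$, $x$ and $\theta$.
\end{itemize}
\end{lem}

The third lemma is the only place where the distribution of $y$ is used beyond its covariance matrix.

\begin{lem}\label{lem:quad}
For symmetric $A\in\cA$, let $Z_n(A)=n^{-1/2}\big(y^tAy-\Tr(AR)\big)$.
\begin{itemize}
\item[(a)] Given $X$, these variables are centered, and $\cov(Z_n(A),Z_n(A')\mid X)=2\tr(ARA'R)$.
\item[(b)] The variable $Z_n(A)$ converges in distribution to $\cN(0,2\tau(ARAR))$.
\item[(c)] On any compact set of pairs $(A,B)\in\cA^2$ with $A$ symmetric, the supremum of
\[
\big|\tr B+\tfrac1n\,y^tAy-\tau(B+AR)\big|
\]
tends to zero in probability.
\end{itemize}
\end{lem}

\subsection{Proof of the technical results}

\begin{proof}[Proof of Lemma \ref{lem:algebra}]
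(a) The identity is local, and locality is preserved by linear combinations and by $\diag$. Let $M$ and $M'$ be local, with ranges $r$ and $r'$. If $v$ is $(r+r')$-interior, then $v+w$ is $r'$-interior for every $w\in U_r$. The formula
\[
(MM')_{v,v+u}=\sum_{w\in U_r}M_{v,v+w}M'_{v+w,v+u}
\]
therefore shows that $MM'$ is local with range $r+r'$. Likewise, $M^t$ is local with range $2r$. All these operations are continuous, so they preserve $\cA$.

(b) Let $M$ be local with range $r$, and set $\xi_v=h_0((X_{v+w})_{w\in U_r})$. These variables are identically distributed and bounded by $\|M\|_\infty$. With $N=\lfloor n^{1/d}\rfloor$, the set $\Lambda_n$ contains $\{1,\dots,N\}^d$, so at least $(N-2r)^d=n-o(n)$ of its points are $r$-interior. Thus
\[
\tr M=\frac1n\sum_{v\in\Lambda_n}\xi_v+o(1).
\]
Within each of the finitely many residue classes modulo $(2r+1)\ZZ^d$, the $\xi_v$ are independent. The strong law of large numbers, applied to each class in the order of the $v_i$, gives $\tr M\to\EE\,\xi_0$ almost surely. Since $|\tr M-\tr M'|\le\|M-M'\|_\infty$ for all $n$ and $x$, almost sure convergence to a constant extends to the closure $\cA$. The properties of $\tau$ are inherited from $\tr$.

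(c) The element $P_\theta=I-M_\theta/\beta$ of $\cA$ has norm at most $1-\alpha/\beta<1$, and
\[
M_\theta^{-1}=\beta^{-1}\sum_{k\ge0}P_\theta^k,\qquad \log M_\theta=(\log\beta)I-\sum_{k\ge1}P_\theta^k/k .
\]
Both series define $C^\infty$ maps from the open unit ball of $\cA$ into $\cA$, because the $j$th derivative of $P\mapsto P^k$ has norm at most $k^j\|P\|_\infty^{k-j}$ for $k\ge j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
(a) Since the displacements are bounded, $|T(g)_{v,w}|\le\|g\|_\cE\,\kappa(v-w)$, where $\kappa(u)=C_1/(1+|u|^{d+1})$ and $C_1$ depends only on $d$. The function $\kappa$ is summable on $\ZZ^d$. The operator norm of a matrix is at most the largest of its absolute row and column sums, so $\|T(g)\|_\infty\le\|g\|_\cE\sum_u\kappa(u)$. Setting to zero the entries with $v-w\notin U_r$ produces a local family. By the same bound, its distance to $T(g)$ is at most $\|g\|_\cE\sum_{u\notin U_r}\kappa(u)$, which tends to zero as $r\to\infty$. Hence $T(g)\in\cA$.

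Now fix $u\in\ZZ^d$, and keep in $|T(g)|_n^2$ only the entries of the form $(v+u,v)$, of which there are $n-o(n)$. Bounded convergence gives
\[
\tau\big(T(g)T(g)^t\big)=\lim_n\EE\,|T(g)|_n^2\ge\EE\big[g\big(u+\epsilon(X_u-X_0)\big)^2\big].
\]
If the left side is zero, the continuous function $g$ vanishes on the support of $u+\epsilon(X_u-X_0)$. The union of these supports over $u$ is $\cD$.

(b) Each $K_\theta$ is continuous by Condition \ref{cond:K}(ii), so $K_\theta\in\cE$. By Condition \ref{cond:K}(i) and the mean value theorem, $K_\theta$ and its partial derivatives in $\theta$ of orders one and two are Lipschitz in $\theta$ for the norm $\|\cdot\|_\cE$. The first-order Taylor remainders of $K_\theta$ and $\partial_iK_\theta$ are therefore quadratically small in this norm. In particular, $\partial_iK_\theta$ and $\partial_{ij}K_\theta$ are uniform limits of difference quotients, so they are continuous in $t$. Thus $\theta\mapsto K_\theta$ is regular in $\cE$, and $R_\theta=T(K_\theta)$ is regular by (a).

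(c) Take $b=\max_\theta\|R_\theta\|_\infty$. For the lower bound, fix a smooth real function $\varphi$ with compact support in $\{|t|<\frac12-\epsilon\}$ and with $\int\varphi^2=1$. Put $\rho^2=2\int|\nabla\varphi|^2$. By Condition \ref{cond:K}(ii) and compactness, there is $a>0$ such that
\[
\hat K_\theta(f)\ge2a\,(2\pi)^d\big(1-|f|^2/\rho^2\big)|\hat\varphi(f)|^2
\]
for all $\theta\in\Theta$ and $|f|\le\rho$. The inequality also holds for $|f|>\rho$, where its right side is nonpositive.

For $z\in\RR^{\Lambda_n}$, let $\psi=\sum_vz_v\varphi(\cdot+s_v)$. The points $s_v$ are at least $1-2\epsilon$ apart, so the terms of this sum have disjoint supports. Hence $\int\psi^2=|z|^2$ and $\int|\nabla\psi|^2=\rho^2|z|^2/2$. Since $\hat\psi(f)=\hat\varphi(f)\sum_vz_ve^{\ii f\cdot s_v}$, Plancherel's formula gives
\[
z^tR_\theta z=\int\hat K_\theta(f)\Big|\sum_vz_ve^{\ii f\cdot s_v}\Big|^2df
\ge2a\int\big(\psi^2-\rho^{-2}|\nabla\psi|^2\big)=a|z|^2 .\qedhere
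\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quad}]
Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $R^{1/2}AR^{1/2}$. They are bounded by $b\|A\|_\infty$, and $\frac1n\sum_k\mu_k^2=\tr(ARAR)$. Given $X$, the variable $Z_n(A)$ is distributed as $n^{-1/2}\sum_k\mu_k(\zeta_k^2-1)$, with independent standard normal $\zeta_k$. This gives its conditional mean and variance, and (a) follows by polarization.

As $t\to0$, we have $\log\EE\,e^{\ii t(\zeta_1^2-1)}=-t^2+O(|t|^3)$. So, for fixed $t$,
\[
\EE\big(e^{\ii tZ_n(A)}\mid X\big)=\exp\big(-t^2\tr(ARAR)+O(n^{-1/2})\big)\to e^{-t^2\tau(ARAR)}\quad\text{almost surely}.
\]
Dominated convergence proves (b).

For a single pair $(A,B)$, the convergence in (c) follows from (b) and Lemma \ref{lem:algebra}(b). The expression inside the absolute value is linear in $(A,B)$ and is bounded by
\[
(2+b+|y|^2/n)\,(\|A\|_\infty+\|B\|_\infty).
\]
Since $\EE\,|y|^2/n\le b$, covering the compact set by finitely many balls of arbitrarily small radius proves (c).
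\end{proof}

\end{document}
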